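\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\period}{\mathbf{Period}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The Decision Tree Complexity of String Matching for Every Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many characters of a text of length $n$ must be read, in the worst case, to decide whether a fixed pattern $p$ occurs in it? Building on work of Rivest and Tuza, He, Huang and Sun showed that for almost all patterns and large $n$ the answer is $n-(n\bmod c)$, where $c$ is the greatest common divisor of the periods of $p$. They left the other patterns open.

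We answer the question for every pattern, over every finite alphabet, for all large $n$. The formula holds if and only if $p$ is not a proper power of a bifix-free string. For these powers we prove a different formula, valid for all $n$. This gives a complete classification of the evasive patterns. The main step is to show that the linear recurrence arising in the algebraic method of Rivest and Vuillemin has finitely many zeros at multiples of $c$. For alphabets with at least three letters, we also show that $n\ge 2m^2/c$ is large enough, where $m=|p|$.
\end{abstract}

\section{Introduction}
An occurrence of a pattern in a text can be found in linear time, for instance by the algorithm of Knuth, Morris and Pratt~\cite{kmp}. The algorithm of Boyer and Moore~\cite{bm} often does so while skipping much of the text. It is natural to ask how much can be skipped in the worst case, if the pattern is known in advance and only accesses to the text are charged. The least number of accesses that always suffices is the \emph{decision tree complexity} of the problem. It is always close to the length of the text, but its exact value depends on how the pattern overlaps itself.

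\subsection{Notations and Previous Work}
We fix an alphabet $\Sigma$ of size $\sigma\ge2$ and a pattern $p\in\Sigma^m$, $m\ge1$. We write $s[i..j]$ for the substring of $s$ from position $i$ to position $j$. A \emph{window} is a set of $m$ consecutive positions of the text. Let $D_p(n)$ be the least worst-case number of queries of a deterministic algorithm that decides whether $s\in\Sigma^n$ contains $p$. Appending a letter other than $p[m]$ creates no occurrence, so $D_p$ is nondecreasing. The pattern is \emph{evasive} if $D_p(n)=n$ for all large $n$.

\begin{definition}
An integer $1\le d\le m$ is a \emph{period} of $p$ if $p[i]=p[i+d]$ for all $1\le i\le m-d$. The set of periods is $\period(p)$, its least element is $\pi$, and its greatest common divisor is $c$. A \emph{bifix} of $p$ is a prefix that is also a suffix. We call $p$ \emph{bifix-free} if $m$ is its only period.
\end{definition}

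Thus $d$ is a period exactly when $p$ has a bifix of length $m-d$. Also $c\mid m$.

Rivest~\cite{rivest} proved that $D_p(n)\ge n-m+1$. He showed that $1^m$ attains this bound infinitely often, and conjectured that every pattern does. Tuza~\cite{tuza} refuted the conjecture with an adversary argument, which applies when $p$ is far in Hamming distance from certain shifts of itself. He, Huang and Sun matched Tuza's lower bound with an algorithm and obtained the following theorem, the strongest previous result that we know of.

\begin{theorem}[\cite{hhs}]\label{thm:hhs}
For all but an $O(m^5\sigma^{-m/2})$ fraction of the patterns of length $m$, we have $D_p(n)=n-(n\bmod c)$ for all sufficiently large $n$.
\end{theorem}

The excluded patterns may number exponentially many, and Tuza's conditions fail for words as simple as $10^k1$. For binary patterns, He, Huang and Sun also applied the method of Rivest and Vuillemin~\cite{rv}. They showed that $p$ is evasive if a certain linear recurrence has finitely many zeros, and they expressed its characteristic polynomial through the periods of $p$. By examining the dominant roots, they treated $10^k1$. They posed the remaining patterns as an open problem.

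\subsection{Our Contributions}
We solve this problem. One family of patterns behaves differently from all the others.

\begin{definition}
A pattern is \emph{special} if it equals $u^k$ for some bifix-free string $u$ and some $k\ge2$.
\end{definition}

Two different occurrences of a bifix-free string cannot overlap. Hence the periods of a special pattern are $|u|,2|u|,\dots,k|u|$, and $c=|u|$.

\begin{theorem}[Main]\label{thm:main}
Let $p$ be any pattern over any finite alphabet with at least two letters.
\begin{enumerate}
\item If $p$ is not special, then $D_p(n)=n-(n\bmod c)$ for all sufficiently large $n$.
\item If $p$ is special, then for every $n\ge0$ we have $D_p(n)=E(n)$, where
\[
E(n)=\max\bigl\{a(m+c)+bm \;:\; a,b\in\mathbb Z_{\ge0},\ \ a(m+c)+bm+\max(b-1,0)\le n\bigr\}.
\]
\end{enumerate}
\end{theorem}

For example, $D_{0101}(n)$ equals $4,4,6,6,6,8,10,10,12,12,12,14$ for $n=4,\dots,15$. The theorem identifies the exceptions to Theorem~\ref{thm:hhs} exactly, and it decides Rivest's conjecture pattern by pattern.

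\begin{corollary}\label{cor:class}
For every pattern $p$ the following hold.
\begin{enumerate}
\item $D_p(n)=n-(n\bmod c)$ for all large $n$ if and only if $p$ is not special.
\item $p$ is evasive if and only if $c=1$ and $p$ is not a single letter repeated two or more times.
\item $D_p(n)=n-m+1$ for infinitely many $n$ if and only if $p$ is bifix-free or a power of a single letter.
\end{enumerate}
\end{corollary}

For part 1 of Theorem~\ref{thm:main} we use the recurrence of~\cite{hhs}, extended to all alphabets, but we do not look for dominant roots. We find one root whose ratio to any other root is a root of unity only in the trivial way. The Skolem--Mahler--Lech theorem then applies. To find this root we use Ljunggren's device of replacing a factor of a polynomial by its reciprocal~\cite{ljunggren}. That device was developed for $0,1$-polynomials by Filaseta~\cite{filaseta}, and Kaur and Kumar~\cite{kk} use a version over cyclotomic fields. It works here because of a property of strings: no cancellation occurs in the product of our polynomial with its conjugate reciprocal.

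This proof gives no explicit value for ``sufficiently large''. When there is a third letter, a separate adversary argument gives one. Let $M_p(n)$ be the largest integer at most $n$ that is either $0$, or $m$ plus a sum of periods of $p$. The sum may be empty and may have repeated terms.

\begin{theorem}\label{thm:three}
Let $\sigma\ge3$. If $p$ is not special, then $D_p(n)=n-(n\bmod c)$ for all $n\ge 2m^2/c$. If $\pi>m/2$, then $D_p(n)=M_p(n)$ for every $n$.
\end{theorem}

\section{Upper Bounds}
This section contains two algorithms. The first works for every pattern, and the second improves on it for special patterns.

\subsection{Arbitrary Patterns}
The bound $D_p(n)\le n-(n\bmod c)$ is due to~\cite{hhs}. We prove a refinement by analysing the Boyer--Moore scan in which all answers are remembered.

\begin{lemma}\label{lem:upper}
With at most $M_p(n)$ queries one can find an occurrence of $p$ or report that there is none. In particular, $D_p(n)\le M_p(n)\le n-(n\bmod c)$.
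\end{lemma}
\begin{proof}
Call a window \emph{alive} if placing $p$ there contradicts no answer received so far. In each round, take the leftmost alive window and query its unknown positions from right to left, stopping at the first mismatch. If there is no mismatch, report this window. If no window is alive, report that there is no occurrence. The algorithm is correct, and the windows of successive rounds move strictly to the right.

Suppose that some query is made, and let $V_1$ be the window of the last round. Given $V_i$, let $V_{i+1}$ be the window of the latest earlier round that queried a position to the left of $V_i$. Stop when there is no such round. All queries made after the round of $V_{i+1}$, up to and including the round of $V_i$, lie in $V_i$. Likewise, the last window chosen contains all queries made up to the end of its round. So the union of the $V_i$ contains every query.

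Suppose $V_{i+1}$ and $V_i$ overlap. The round of $V_{i+1}$ reached a position to the left of $V_i$, so the whole overlap was then known and agreed with $p$ placed at $V_{i+1}$. It also agrees with $p$ placed at $V_i$, because $V_i$ was alive later. Hence the shift $d_i$ between the two windows is a period. As $m$ is a period too, the union has size $m+\sum_i\min(d_i,m)\le M_p(n)$. Finally, $M_p(n)$ is a multiple of $c$.
\end{proof}

\subsection{Powers of Bifix-free Strings}
Let $p=u^k$ be special, so that $|u|=c$ and $m=kc\ge2c$. At most one occurrence of $u$ covers a given position $y$. We can find it, or learn that it does not exist, with at most $M_u(2c-1)=c$ queries: apply Lemma~\ref{lem:upper} to $u$ and the positions at distance less than $c$ from $y$. We call this \emph{probing} $y$.

\begin{lemma}\label{lem:specialupper}
If $p$ is special, then $D_p(n)\le E(n)$ for all $n\ge0$.
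\end{lemma}
\begin{proof}
The function $E$ is nondecreasing, and for $n\ge0$ it satisfies
\begin{align}
E(n+m+c)&\ge E(n)+m+c,\label{e1}\\
E(n+m+1)&\ge E(n)+m,\label{e2}\\
E(n+m)&\ge E(n)+c,\label{e3}\\
E(n+2m+1)&\ge E(n)+m+2c.\label{e4}
\end{align}
To see this, let $(a,b)$ attain $E(n)$. Use $(a+1,b)$ for \eqref{e1} and $(a,b+1)$ for \eqref{e2}. For \eqref{e3} and \eqref{e4}, use $(a,1)$ and $(a,2)$ if $b=0$, and use $(a+1,b-1)$ and $(a+2,b-1)$ otherwise.

For $n\ge c$, let $H(n)$ be the complexity of the problem under the promise that $s[1..c]=u$. We prove by induction on $n$ that
\begin{equation}\label{eq:ind}
D_p(n)\le E(n)\qquad\text{and}\qquad H(n)+m+c\le E(n+m+1).
\end{equation}
If $n<m$, no query is needed, and the second inequality follows from $E(m+c)\ge m+c$. For $n\ge m$ we use the following procedure, with or without the promise.

\begin{description}
\item[Step 1.] Probe $m$. If nothing is found, continue on $s[m+1..n]$. Otherwise the occurrence of $u$ ends at $m+r$, with $0\le r<c$. Define the blocks $U_i=\{(i-1)c+r+1,\dots,ic+r\}$, so that $U_k$ spells $u$.
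\item[Step 2.] Read $U_{k-1},U_{k-2},\dots,U_1$ until a block $U_j$ fails to spell $u$. If none fails, accept. If $U_{k+j}$ does not fit in the text, reject.
\item[Step 3.] For $i=1,\dots,j$, probe the last position of $U_{k+i}$. Stop as soon as $U_{k+i}$ fails to spell $u$, and accept if this never happens. If the last probe found nothing, continue on the text after $U_{k+i}$. If it found an occurrence of $u$, continue, under the promise, on the text that begins with that occurrence.
\end{description}

We first check correctness. Every occurrence of $p$ starting at or before $m$ covers $m$, which justifies Step 1. Now suppose that $U_k,\dots,U_{k+i-1}$ spell $u$, where $1\le i\le j$. An occurrence of $p$ starting at or before the end of $U_{k+i-1}$ meets one of these blocks. Since occurrences of $u$ cannot overlap, it is a union of blocks. It avoids $U_j$, so it contains $U_{k+i},\dots,U_{k+j}$. With $i=1$ this justifies the rejection in Step 2, because an occurrence starting after $U_k$ ends after $U_{k+j}$. It also shows that, when Step 3 stops at a failing block $U_{k+i}$, no occurrence starts before that block. An occurrence starting inside the block begins with a copy of $u$ covering its last position, which the probe would find. So no occurrence is lost.

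Next we count queries. Steps 1 and 2 cost at most $m$. Under the promise they cost at most $m-c$, because $U_1$ need not be read: it spells $u$ exactly when $r=0$. If Step 3 ends with index $i$, the three steps cost at most $(k-j+1+i)c\le m+c$. Under the promise, and with $i=1$, they cost at most $m$.

It remains to bound the cost of continuing. If Step 3 passes on no promise, the remaining text has length at most $n-m-ic$. This case includes acceptance. If it passes on a promise, the remaining length is at most $n-m-(i-1)c-1$, so by induction the remaining cost is at most $E(n-(i-1)c)-m-c$. The total costs are therefore bounded as follows.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Exit & Cost without the promise & $m+c$ plus cost with the promise\\ \hline
Step 1 & $c+E(n-m)$ & $m+2c+E(n-m)$\\
Step 2 & $m$ & $2m$\\
Step 3, no promise passed, $i=1$ & $m+c+E(n-m-c)$ & $2m+c+E(n-m-c)$\\
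Step 3, no promise passed, $i\ge2$ & $m+c+E(n-m-2c)$ & $2m+2c+E(n-m-2c)$\\
Step 3, promise passed, $i=1$ & $E(n)$ & $m+E(n)$\\
Step 3, promise passed, $i\ge2$ & $E(n-c)$ & $m+c+E(n-c)$\\ \hline
\end{tabular}
\end{center}
Every entry of the middle column is at most $E(n)$, and every entry of the last column is at most $E(n+m+1)$. The first row uses \eqref{e3} and \eqref{e4}. The second uses $E(m)\ge m$ and $E(2m+1)\ge2m$. The others use \eqref{e1} and \eqref{e2}. This proves \eqref{eq:ind}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
We now turn to the lower bounds. Fix a bijection $w$ from $\Sigma$ to the $\sigma$-th roots of unity, so that $\sum_{x\in\Sigma}w(x)=0$. Extend $w$ multiplicatively to strings, and put $\omega(d)=w(p[1..d])$, with $\omega(0)=1$. Define
\[
Q(z)=1+\sum_{d\in\period(p)}\omega(d)z^d,\qquad \frac1{Q(z)}=\sum_{j\ge0}q_jz^j .
\]
For $\sigma=2$, the polynomial $Q$ is the reversal of the characteristic polynomial of~\cite{hhs}. The theorem follows from two lemmas.

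\begin{lemma}\label{lem:count}
If $n\ge m$ and $q_{n-m}\ne0$, then $D_p(n)=n$. If $p$ is special, then $D_p(n)\ge E(n)$ for all $n$.
\end{lemma}

\begin{lemma}\label{lem:nonzero}
If $p$ is not special, then $q_j\neq0$ for all sufficiently large multiples $j$ of $c$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $p$ is not special. Since $c\mid m$, the two lemmas give $D_p(n)=n$ for all large multiples $n$ of $c$. By monotonicity, $D_p(n)\ge n-(n\bmod c)$ for all large $n$. Lemma~\ref{lem:upper} gives the reverse inequality. For special $p$, combine Lemmas~\ref{lem:specialupper} and~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
Let $p$ be special. The equality $E(n)=n$ forces $b\le1$, so $n\equiv0$ or $m\pmod{m+c}$. It therefore fails for every $n\equiv c\pmod{m+c}$, and these $n$ are multiples of $c$. Parts 1 and 2 follow.

If $p$ is not special, then $n-D_p(n)=n\bmod c$ for large $n$. This equals $m-1$ infinitely often exactly when $c=m$, that is, when $p$ is bifix-free. Now let $p$ be special, and write $n=a(m+c)+r$ with $a\ge1$ and $0\le r<m+c$. If $c=1$, any pair $(a',b)$ with $b\ge2$ is beaten by $(a'+1,b-1)$, so $E(n)=n-m+1$ when $r=m-1$. If $c\ge2$, use $(a,0)$, $(a-1,2)$ or $(a,1)$ according as $r<m-1$, $r=m-1$ or $r\ge m$. In each case $n-E(n)<m-1$.
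\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}}
We combine the argument of Rivest and Vuillemin~\cite{rv} with the standard inclusion--exclusion count of strings avoiding a pattern~\cite{gj,go}.

\begin{proof}
Let $X$ be a nonempty set of positions, and fix the letters outside $X$. Put
\[
\chi=\sum_{s}\ \prod_{i\in X}w(s[i]),
\]
where $s$ ranges over the strings that have these fixed letters and avoid $p$. In a decision tree of depth less than $|X|$, every leaf leaves a position of $X$ unqueried and so contributes $0$ to $\chi$. Hence $\chi\ne0$ implies $D_p(n)\ge|X|$.

By inclusion--exclusion, $\chi$ is the sum, over all sets $\mathcal S$ of windows, of $(-1)^{|\mathcal S|}$ times the total weight of the strings that spell $p$ in every window of $\mathcal S$. That total weight is $0$ unless $\mathcal S$ covers $X$.

First let $X=\{1,\dots,n\}$ with $n\ge m$, and write $\chi_n$ for $\chi$. The contributing sets correspond to the sequences $d_1,\dots,d_l$ of periods with sum $n-m$, the $d_i$ being the shifts between consecutive windows. The only string for such a set is $p[1..d_1]\cdots p[1..d_l]\,p$. Therefore
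\[
\chi_n=\sum_{d_1+\dots+d_l=n-m}(-1)^{l+1}\omega(d_1)\cdots\omega(d_l)\,w(p)=-w(p)\,q_{n-m},
\]
which proves the first assertion.

Now let $p=u^k$ be special, and put $y=w(u)z^c$. Then $1/Q=(1-y)/(1-y^{k+1})$. So $\chi_\ell\ne0$ for every positive $\ell$ congruent to $m$ or $0$ modulo $m+c$. Let $(a,b)$ attain $E(n)$. If $b\le1$, then $D_p(E(n))=E(n)$, and we are done by monotonicity.

If $b\ge2$, take one segment of length $a(m+c)+m$, followed by $b-1$ segments of length $m$. Between consecutive segments put one position, fixed to a letter different from $u[1]$. This text has length at most $n$. Let $X$ be the union of the segments, so that $|X|=E(n)$.

We claim that no window of a contributing set $\mathcal S$ contains a fixed position. Otherwise let $x$ be the leftmost fixed position in such a window, and let $S$ be the segment just before it. The copies of $u$ that make up the windows of $\mathcal S$ are pairwise equal or disjoint. They cover $S\cup\{x\}$, and none contains the position before $S$. Since $c$ divides $|S|$, one of them starts at $x$. This contradicts the choice of the letter at $x$.

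Thus $\chi$ is the product of the numbers $\chi_{|S|}$ over the segments $S$. It is nonzero, and $D_p(n)\ge E(n)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:nonzero}}
Let $B=\{0=L_0<L_1<\dots<L_{h-1}=m\}$ be the set of lengths of the bifixes of $p$, including the empty string and $p$ itself. Put $e=L_1$. We need two properties of $B$.

First, $L_i-L_{i-1}$ is the least period of $p[1..L_i]$. The least period of a prefix is at most that of the whole string, so
\begin{equation}\label{eq:gaps}
e=L_1-L_0\le L_2-L_1\le\dots\le L_{h-1}-L_{h-2}=\pi .
\end{equation}
If $e=\pi$, all the gaps are equal, and $p$ is a power of the bifix-free string $p[1..e]$. So $e<\pi$ unless $p$ is special or bifix-free.

Second, if $L'<L$ both lie in $B$, then $p[1..L]=p[1..L-L']\,p[1..L']$. Hence
\begin{equation}\label{eq:ratio}
\omega(L)\,\overline{\omega(L')}=\omega(L-L').
\end{equation}
The right side depends only on the difference $L-L'$. This is what will prevent cancellation.

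Define
\[
P(z)=\sum_{L\in B}\omega(L)z^L=\prod_\alpha(1-z/\alpha),
\]
where $\alpha$ runs over the roots of $P$ with multiplicity. Taking $L=m$ in \eqref{eq:ratio} gives $Q(z)=\omega(m)z^m\overline{P(1/\bar z)}$, and so $Q(z)=\prod_\alpha(1-\bar\alpha z)$. Let $K\subset\mathbb C$ be the field generated by all roots of unity.

\begin{lemma}\label{lem:rigid}
Let $W(z)=\sum_xv_xz^x\in K[z]$ have algebraic integer coefficients, and suppose $|W(z)|=|P(z)|$ whenever $|z|=1$. If $d>0$ and $v_x,v_{x+d}$ are both nonzero, then $d\ge e$ and $v_{x+d}/v_x=\omega(d)$.
\end{lemma}
\begin{proof}
Let $\nu(d)$ be the number of pairs of elements of $B$ at distance $d$. Compare the Fourier coefficients of $|W|^2$ and $|P|^2$. By \eqref{eq:ratio},
\[
\sum_x|v_x|^2=h,\qquad \sum_xv_{x+d}\overline{v_x}=\nu(d)\omega(d)\quad(d>0).
\]
The $v_x$ lie in one cyclotomic field. Its Galois group is abelian and so commutes with complex conjugation. Therefore $\sum_x|\gamma(v_x)|^2=h$ for every automorphism $\gamma$ of this field. If $v_x\neq0$, its norm is a nonzero integer, so the average of $|\gamma(v_x)|^2$ over $\gamma$ is at least $1$ by the AM--GM inequality. It follows that at most $h$ of the $v_x$ are nonzero.

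The triangle and Cauchy--Schwarz inequalities now give
\[
h^2=h+2\sum_{d>0}\nu(d)=\sum_{d\in\mathbb Z}\Bigl|\sum_xv_{x+d}\overline{v_x}\Bigr|\le\Bigl(\sum_x|v_x|\Bigr)^2\le h\sum_x|v_x|^2=h^2 .
\]
Both inequalities are thus equalities. By the second, exactly $h$ coefficients are nonzero, and they all have modulus $1$. By the first, every nonzero product $v_{x+d}\overline{v_x}$ has the same argument as the sum $\nu(d)\omega(d)$, which is then nonzero. So $v_{x+d}/v_x=\omega(d)$ and $\nu(d)>0$. By \eqref{eq:gaps}, $d\ge e$.
\end{proof}

\begin{lemma}\label{lem:root}
If $p$ is not special, then $P$ has a root $\alpha_0$ with the following property: every root of unity $\zeta$ with $P(\zeta\alpha_0)=0$ satisfies $\zeta^c=1$.
\end{lemma}
\begin{proof}
If $p$ is bifix-free, then $P=1+\omega(m)z^m$ and $c=m$, so any root will do. We may therefore assume $e<\pi$.

\medskip\noindent\emph{Reflecting a factor.} For a divisor $G$ of $P$ in $K[z]$ with $G(0)=1$, define the power series
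\[
\Theta_G(z)=\prod_{\alpha}\frac{1-\bar\alpha z}{1-z/\alpha},
\]
where $\alpha$ runs over the roots of $G$ with multiplicity. Consider the polynomial
\[
W(z)=\frac{P(z)}{G(z)}\cdot z^{\deg G}\,\overline{G(1/\bar z)}\in K[z].
\]
The numbers $1/\alpha$ are roots of the monic polynomial $z^mP(1/z)$, so they are algebraic integers. Hence so are the coefficients of $G$, $P/G$ and $W$. Also $|W|=|P|$ on the unit circle, and $W/W(0)=P\Theta_G$. Lemma~\ref{lem:rigid} gives:
\begin{itemize}
\item[$(*)$] Any two nonzero coefficients of $P\Theta_G$ are at a distance $d\ge e$, and the later one is $\omega(d)$ times the earlier one.
\end{itemize}
In particular, $P\Theta_G$ is congruent modulo $z^{e+1}$ to $1$ or to $1+\omega(e)z^e$. As $P\equiv1+\omega(e)z^e$, we get
\begin{equation}\label{eq:tau}
\Theta_G(z)\equiv1-\tau(G)\,\omega(e)z^e\pmod{z^{e+1}},\qquad\text{with }\tau(G)\in\{0,1\}.
\end{equation}

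\medskip\noindent\emph{A distinguished factor.} We have $P\Theta_P=Q\equiv1\pmod{z^\pi}$ and $\pi>e$, so $\tau(P)=1$. Write $P=F_1\cdots F_l$, with each $F_i$ irreducible over $K$ and $F_i(0)=1$. Since $\Theta_P=\prod_i\Theta_{F_i}$, equation \eqref{eq:tau} gives $\sum_i\tau(F_i)=1$. So exactly one factor, say $F$, has $\tau(F)=1$. Let $\alpha_0$ be a root of $F$.

Suppose $P(\zeta\alpha_0)=0$, where $\zeta$ is a root of unity of order $\kappa$. The polynomial $F'(z):=F(z/\zeta)$ is irreducible over $K$ and shares a root with $P$. So it is one of the $F_i$. Moreover
\[
\Theta_{F'}(z)=\Theta_F(z/\zeta)\equiv1-\zeta^{-e}\omega(e)z^e\pmod{z^{e+1}}.
\]
Comparing with \eqref{eq:tau}, we find $\zeta^e=1$ and $\tau(F')=1$. Hence $F'=F$, and $\Theta_F(z/\zeta)=\Theta_F(z)$. Thus $\kappa\mid e$, and $\Theta_F$ is a power series in $z^\kappa$.

\medskip\noindent\emph{The order $\kappa$ divides $c$.} Suppose that some element of $B$ is not a multiple of $\kappa$, and let $L$ be the least one. Then $B$ has no element in $(L,L+e]$. Indeed, by \eqref{eq:gaps} such an element would force all gaps up to it to equal $e$, and then $\kappa\mid e\mid L$.

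Because $\Theta_F$ is a series in $z^\kappa$, the coefficients of $z^L$ and $z^{L+e}$ in $P\Theta_F$ involve only those elements of $B$ that are congruent to $L$ modulo $\kappa$ and at most $L+e$. The only such element is $L$. By \eqref{eq:tau}, the two coefficients are $\omega(L)$ and $-\omega(e)\omega(L)$. Their ratio is $-\omega(e)$, contradicting $(*)$.

So $\kappa$ divides every element of $B$. It then divides every period, and hence $c$.
\end{proof}

We finish with the following classical theorem.

\begin{theorem}[Skolem--Mahler--Lech~\cite{lech}]\label{thm:sml}
If a linear recurrence sequence of complex numbers has infinitely many zero terms, then it vanishes on an infinite arithmetic progression.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:nonzero}]
Write $Q(z)=Q_0(z^c)$. The reciprocals of the roots of $Q_0$ form the set $\Lambda=\{\bar\alpha^c:P(\alpha)=0\}$. Partial fractions for $1/Q_0$ give
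\[
q_{cj}=\sum_{\lambda\in\Lambda}g_\lambda(j)\lambda^j\qquad(j\ge0).
\]
Each $g_\lambda$ is a nonzero polynomial, since every root of $Q_0$ is a pole of $1/Q_0$.

Take $\alpha_0$ from Lemma~\ref{lem:root}, and put $\lambda_0=\overline{\alpha_0}^{\,c}$. If $\lambda=\bar\alpha^c\in\Lambda$ and $\lambda/\lambda_0$ is a root of unity, then so is $\alpha/\alpha_0$. The lemma then gives $\lambda=\lambda_0$.

Suppose $q_{cj}=0$ for infinitely many $j$. By Theorem~\ref{thm:sml}, there are $j_0\ge0$ and $N\ge1$ such that
\[
\sum_{\lambda\in\Lambda}g_\lambda(j_0+Ni)\,\lambda^{j_0}\,(\lambda^N)^i=0\qquad\text{for all }i\ge0.
\]
The base $\lambda_0^N$ appears in only one term, and its polynomial coefficient is nonzero. This is impossible, because the sequences $(i^l\theta^i)_{i\ge0}$, for $l\ge0$ and $\theta\in\mathbb C\setminus\{0\}$, are linearly independent.
\end{proof}

\begin{remark}
For $\sigma=2$, a nonzero $\chi$ shows that the Boolean function ``$s$ contains $p$'' has degree at least $|X|$ as a real multilinear polynomial. Degree is at most decision tree complexity. So Theorem~\ref{thm:main} also holds with this degree in place of $D_p(n)$.
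\end{remark}

\section{An Explicit Threshold for Larger Alphabets}
In this section we prove Theorem~\ref{thm:three}. Tuza's adversary destroys an occurrence by changing one of its letters, and his conditions ensure that no new occurrence appears. With three letters, no condition is needed. Closely related facts about substitutions were proved by Ben-Eliezer, Korman and Reichman~\cite{bkr} and by Bian et al.~\cite{bian}. We include a proof of the version we use.

\begin{lemma}\label{lem:letters}
Let $t$ be a string and $y$ a position. There are at most two letters which, placed at $y$, produce an occurrence of $p$ covering $y$.
\end{lemma}
\begin{proof}
Three such letters would give three windows, starting at $i<j<l$, that contain $y$ and agree with $p$ at all other positions. Put $f=j-i$ and $g=l-j$. The position $y+f$ lies in the second and third windows, and $y-g$ lies in the first and second. Therefore
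\[
p[y-i+1]=t[y+f]=p[y+f-l+1],\qquad p[y-l+1]=t[y-g]=p[y-g-i+1].
\]
Since $f-l=-g-i$, the first and third windows require the same letter at $y$, a contradiction.
\end{proof}

Call a position \emph{private} to an occurrence if it lies in that occurrence and in no other.

\begin{lemma}\label{lem:adversary}
Let $\sigma\ge3$. Suppose the occurrences of $p$ in some $t\in\Sigma^n$ cover all positions, and each of them has a private position. Then $D_p(n)=n$.
\end{lemma}
\begin{proof}
The adversary keeps a string $t$ consistent with its answers and maintains two invariants. Every unqueried position lies in an occurrence, and every occurrence has an unqueried private position.

When $y$ is queried, the adversary answers $t[y]$, unless $y$ is the last unqueried private position of an occurrence $I$. In that case it first changes $t[y]$ so that no occurrence covers $y$, which Lemma~\ref{lem:letters} allows. This destroys $I$ and no other occurrence, and it creates none. The other unqueried positions of $I$ were not private, so they remain covered. Both invariants are preserved.

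While some position is unqueried, $t$ contains $p$. If the play is continued until all positions are queried, the final string avoids $p$. So no correct algorithm can stop early.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The theorem of Fine and Wilf~\cite{fw} says that if $d,d'$ are periods and $d+d'-\gcd(d,d')\le m$, then $\gcd(d,d')$ is a period. Applying it to $d,\pi$ and to $d',\pi$ shows that two periods whose sum is at most $m$ are both multiples of $\pi$.

Call a sequence of periods $d_1,\dots,d_l$ \emph{good} if any two consecutive terms sum to more than $m$, and no term is a sum of two periods. For a good sequence, consider $t=p[1..d_1]\cdots p[1..d_l]\,p$. The evident $l+1$ occurrences cover $t$. There are no others, since an occurrence between two consecutive ones would split some $d_i$ into two periods. The condition on consecutive terms gives each occurrence a private position. By Lemma~\ref{lem:adversary}, $D_p(n)=n$ for $n=m+d_1+\dots+d_l$.

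If $\pi>m/2$, every sequence of periods is good. Monotonicity and Lemma~\ref{lem:upper} then give $D_p(n)=M_p(n)$ for all $n$. This includes the bifix-free patterns, for which $M_p(n)=n-(n\bmod c)$.

Now let $p$ be neither special nor bifix-free. Then some period is not a multiple of $\pi$, since otherwise $e\geq\pi$ in \eqref{eq:gaps}. Consider the sequences $(d)$ and $(\pi,d)$, where $d$ runs over the periods not divisible by $\pi$. By the first paragraph, every concatenation of these sequences is good. Their sums $d$ and $\pi+d$ form a set $\Gamma$ of integers at most $2m$, with $\gcd\Gamma=c$.

Choose $g\in\Gamma$ with $g\le m$. The set $\Gamma$ generates the group $c\mathbb Z/g\mathbb Z$, of order $g/c$. So every multiple of $c$ is congruent modulo $g$ to a sum of at most $g/c-1$ elements of $\Gamma$. Adding copies of $g$, we see that every multiple of $c$ that is at least $2m(m/c-1)$ is a sum of elements of $\Gamma$. Hence $D_p(n)=n$ for all multiples $n\ge2m^2/c$ of $c$. The number $2m^2/c$ is itself a multiple of $c$, so monotonicity and Lemma~\ref{lem:upper} complete the proof.
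\end{proof}

\section{Conclusions}
We have determined $D_p(n)$ for every pattern and all large $n$. The formula of He, Huang and Sun fails only for the proper powers of bifix-free strings, and for these we have the exact value at every length.

For binary patterns that are not special and not covered by Tuza's conditions, we have no general explicit bound on how large $n$ must be, because Theorem~\ref{thm:sml} is ineffective. It would be interesting to know whether the threshold $2m^2/c$ of Theorem~\ref{thm:three} also holds for $\sigma=2$. More generally, does $D_p(n)$ ever depend on the presence of letters that do not appear in $p$? The randomized complexity, raised in~\cite{hhs}, is not addressed by our methods.

\end{document}
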